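# The Listening Cost of Contention Resolution under Jamming

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stations that share a slotted channel spend energy both when they transmit and when they listen. Suppose an adversary injects $N$ packets and jams $J$ slots, and let $n=N+J$. Constant throughput is known to be achievable with $O(\log^4 n)$ channel accesses per packet. How many accesses are needed?

We show that the answer is $\Theta(\log^2 n)$. More precisely, for $0<\varepsilon\le1$, order $\varepsilon^{-1}\log^2 n$ accesses per packet are necessary and sufficient to clear all packets within $(1+\varepsilon)J+O(N)$ slots. On average, only a constant number of these accesses need be transmissions. The protocol samples the channel sparsely and returns to dense sampling when a sequential test finds the channel idle. This switch keeps the throughput constant even against a jammer that reacts to transmissions within the slot, which no sparse non-adaptive schedule can do.

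## I. Introduction

Battery-powered devices that report over a shared radio channel must resolve collisions without knowing how many of them are competing. Listening tells a device when to try again, but it also drains the battery. A good protocol should keep the channel productive while leaving each device asleep almost all the time.

Bender, Fineman, Gilbert, Kuszmaul, and Young [1] studied this problem in the following model. An adaptive adversary injects $N$ packets over time and jams $J$ slots. In each slot a packet sleeps, listens, or transmits, and it leaves once it transmits alone in an unjammed slot. Throughput is constant if packets are present during only $O(n)$ slots, where $n=N+J$. The energy of a packet is its number of *channel accesses*, that is, the number of slots in which it listens or transmits.

The main result of [1] is that constant throughput is compatible with polylogarithmic energy. The bound proved there is $O(\log^4 n)$. To our knowledge it is the best one available in this model, and no matching lower bound is known.

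What is the least energy that allows constant throughput? This paper shows that it is
$$\Theta(\log^2 n).$$
Moreover, sleeping need not amplify the damage done by jamming. For any $0<\varepsilon\le1$, all packets can be cleared in $(1+\varepsilon)J+O(N)$ slots, and the least energy for doing so is of order $\varepsilon^{-1}\log^2 n$.

The protocol builds on an idea of Tchamkerten, Chandar, and Caire [2], developed further in [3], for a receiver that awaits a single message. Their receiver samples sparsely, tests a logarithmic number of samples, and switches to dense sampling only on evidence that is polynomially unlikely under noise. Needless switches are then too rare to affect the sampling budget. Here every packet runs such a test, and the event it awaits is an idle channel.

Several other works bear on ours. Binary exponential backoff does not achieve constant throughput, even when all packets arrive together [4]. Constant throughput with polylogarithmically many transmissions was obtained in [5], also under jamming. Without jamming, the expected number of transmissions was reduced to $O(\log\log^* N)$ in [6]. Neither work charges for listening. Our protocol makes $O(1)$ transmissions per packet in expectation, with or without jamming. If silence cannot be told from noise, constant throughput under jamming is impossible [7]. The cost of listening for stations that start simultaneously is studied in [8].

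We also borrow three ingredients. Multiplicative updates of the transmission probability appear in [9], [10], and [1] applies them to sampled slots and analyzes them with a potential. Restarting after many empty slots appears in [5]. Our test statistic is a form of Page's CUSUM [11]. The new ingredients are the converse and the decision to tie the sampling rate to a packet's age. In [1] that rate is tied to the transmission probability.

Section II gives the model, Section III the results and the protocol, and Section IV the proofs.

## II. Model and Performance Criterion

The model is that of [1]. Its main features are these:

- Packets arrive at arbitrary times and all run the same randomized protocol.
- Packets have no identifiers and know neither $N$ nor $J$.
- Listening and transmitting each cost one unit, and sleeping is free.
- The adversary knows the protocol and the entire past, including past coin tosses.

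Time is divided into slots $1,2,\ldots$ At the start of a slot the adversary injects any number of packets. Each packet present then sleeps, listens, or transmits, using fresh private randomness.

A *non-reactive* adversary decides whether to jam the slot before the packets act. A *reactive* adversary decides after seeing which packets transmit in the slot, but without seeing any other coin toss of that slot. An adversary has *budget* $(N,J)$ if it injects at most $N\ge1$ packets and jams at most $J$ slots in total. We always write $n=N+J$.

A slot is *silent* if it is unjammed and nobody transmits, and *busy* otherwise. An unjammed slot with exactly one transmitter is a *success*, and that transmitter leaves. All other busy slots are *noisy*. A packet that accesses a slot learns whether it is silent, a success, or noisy.

A slot is *active* if some packet is present in it. The number of active slots is denoted by $A$.

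**Definition 1 (Slack).** A protocol has slack $\varepsilon>0$ if there is a constant $K$ such that, for all large $n$ and every non-reactive adversary with budget $(N,J)$,
$$\mathbb P\big(A\le(1+\varepsilon)J+KN\big)\ge 1/2 .$$

The requirement is deliberately weak. Any protocol with constant throughput, in expectation or with high probability, has some finite slack.

**Definition 2 (Energy).** Let $e(n)$ be the supremum of the expected number of accesses of the $i$th packet, over all $i$ and all non-reactive adversaries with $N+J=n$. The *energy coefficient* at slack $\varepsilon$ is
$$\boldsymbol E(\varepsilon)=\inf\ \limsup_{n\to\infty}\frac{e(n)}{\ln^2 n},$$
where the infimum is over protocols with slack $\varepsilon$.

**Definition 3 (Non-adaptive sampling).** A protocol samples non-adaptively if each packet draws its schedule of accesses on arrival and follows it until it leaves. The choice between listening and transmitting may still depend on feedback.

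For comparison, here is the earlier result. We do not use it in the proofs.

**Theorem 1 ([1]).** *There is a protocol for which, with high probability in $n$, $A=O(n)$ and any given packet makes $\operatorname{polylog}(n)$ accesses against a non-reactive adversary. Against a reactive adversary its throughput remains constant and the total number of accesses is $n\operatorname{polylog}(n)$.*

Below, $K$ denotes a constant that depends only on the parameters $\varepsilon$ and $c$ of Theorem 2. Its value may change from line to line. Packets are indexed in order of arrival.

## III. Results

The first result determines the energy needed against a non-reactive adversary.

**Theorem 2 (Non-reactive jamming).** *Fix $0<\varepsilon\le1$ and $c\ge1$. There is a protocol with the following properties, for all large $n$ and every non-reactive adversary with budget $(N,J)$.*

1. *The bound $A\le(1+\varepsilon)J+KN$ holds in expectation and with probability at least $1-Kn^{-c}$.*
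2. *Each packet transmits at most $K$ times in expectation.*
3. *Each packet makes at most $K_0\,\varepsilon^{-1}\ln^2 n$ accesses in expectation, where $K_0$ depends only on $c$. With probability at least $1-Kn^{-c}$, no packet exceeds this number.*

*Conversely, consider any protocol with slack $\varepsilon$, for any $\varepsilon>0$. If a packet arrives in slot $1$ and the first $J$ slots are jammed, then with probability tending to one as $J\to\infty$ it makes at least*
$$\frac{\ln^2 J}{33\,\ln(1+7\varepsilon)\,\ln(6+4\varepsilon)} \tag{1}$$
*accesses. In particular, for $0<\varepsilon\le1$,*
$$\frac{1}{540\,\varepsilon}\le \boldsymbol E(\varepsilon)\le\frac{2304}{\varepsilon}. \tag{2}$$

The two logarithms have different origins. The jamming may stop at any time, so a packet must check the channel whenever its age grows by a factor $1+O(\varepsilon)$. This gives about $\varepsilon^{-1}\log n$ checks. Each check needs about $\log n$ samples, since otherwise partial jamming fools one packet out of many, and a single straggler keeps the channel active.

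As noted in [1], a reactive adversary can force a lone packet to transmit $J+1$ times, so polylogarithmic energy is impossible against it. Constant throughput is still possible, and this is where adaptive sampling is needed.

**Theorem 3 (Reactive jamming).** *Against any reactive adversary with budget $(N,J)$ and $n$ large, the protocol of Theorem 2 satisfies $\mathbb EA\le Kn$. With probability at least $1-Kn^{-c}$, it has $A\le Kn$ and the total number of accesses is at most*
$$K\,(N\ln^2 n+J\ln n).$$
*By contrast, suppose a protocol samples non-adaptively and has $e(n)=o(n)$. Then for every $C$ there are reactive adversaries, with $n$ arbitrarily large, against which $A>Cn$ with probability at least $1/2$.*

The protocol uses the parameters
$$\delta=\frac{\varepsilon}{8},\qquad \theta=\frac{\delta^2}{32},\qquad \kappa=\frac{192(c+3)}{\varepsilon},\qquad \rho_a=\min\Big\{1,\frac{\kappa\ln(a+1)}{a}\Big\}.$$
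A packet keeps an *age* $a$ and a *statistic* $r$, both equal to $1$ on arrival. Its *weight* is $m=\min\{r,1\}$. In each slot it does the following.

1. It tosses two independent coins: a *transmit coin* with bias $\rho_a m/2$ and a *sampling coin* with bias $\rho_a$. It transmits if the first shows heads. Otherwise it listens if the second shows heads, and sleeps if neither does.
2. If the sampling coin shows heads, we say that the packet *samples* the slot. If it has not left, it then knows whether the slot is silent, because a slot in which it transmits is busy. It updates
$$r\leftarrow\begin{cases}2r&\text{if the slot is silent,}\\ \max\{(1-\theta)r,\ (a+1)^{-2}\}&\text{if the slot is busy.}\end{cases}$$
3. If $r\ge(a+1)^3$, it *switches*, setting $(a,r)\leftarrow(1,1)$. Otherwise it sets $a\leftarrow a+1$.

At small ages $\rho_a=1$ and sampling is dense. As the age grows, sampling becomes sparse, and a switch makes it dense again. The statistic moves between two polynomials in $a$, so $O(\log a)$ silent samples suffice to carry it from bottom to top. On the way up the packet transmits more and more often. Against a non-reactive adversary it therefore usually leaves before it switches. The protocol never distinguishes another packet's success from noise.

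**Remark 1.** The guarantees extend to unending streams. Let $A_t,N_t,J_t$ count active slots, arrivals, and jammed slots up to slot $t$. For each pair $(N,J)$, apply Theorem 2 to the adversary stopped just before it exceeds that budget, and take a union bound with $c\ge3$. With probability $1-O(n_1^{2-c})$, we get $A_t\le(1+\varepsilon)J_t+KN_t$ for all $t$ with $N_t+J_t\ge n_1$.

**Remark 2.** The converse relies on jamming. On a channel known never to be jammed, Theorem 2 gives energy $O(\log^2N)$, and we do not claim that this is optimal.

## IV. Analysis

We use two standard facts.

**Fact 1 (Ville's inequality).** *A nonnegative supermartingale that starts at $1$ ever exceeds $e^x$ with probability at most $e^{-x}$.*

*In particular, let $X_1,X_2,\ldots$ be adapted to a filtration. Suppose that, given the preceding $\sigma$-field, $X_t$ is a sum of independent $[0,1]$-valued variables with total mean $\mu_t$. Then each of the inequalities*
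$$\sum_{t\le T}X_t\le2\sum_{t\le T}\mu_t+x,\qquad \sum_{t\le T}\mu_t\le2\sum_{t\le T}X_t+2x \tag{3}$$
*holds for all $T$ simultaneously with probability at least $1-e^{-x}$.*

The second part holds because the conditional means of $e^{X_t-2\mu_t}$ and $e^{\mu_t/2-X_t}$ are at most $1$.

**Fact 2.** *A finite family of intervals has a subfamily with the same union that covers no point more than twice.*

Any minimal subfamily with the same union has this property.

The switches divide the stay of a packet into *cycles*. Each cycle starts at age $1$ and ends with a switch or with the packet's departure. For packet $i$, define:

- $g_i$, the sum of its weights over the slots it samples;
- $h_i$, the same sum restricted to silent slots;
- $\lambda_i$, the sum of $\ln(L+1)$ over its cycles that end in a switch, where $L$ is the length of the cycle.

Weights are always taken at the start of the slot. Let $\Lambda=\sum_i\lambda_i$, let $S$ be the total number of transmissions, and let $Y$ be the total number of cycles.

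To treat both adversaries at once, put $N^*=N$ in the non-reactive case and $N^*=n$ in the reactive case. We will repeatedly use that, given the past, the sampling coins of a slot are independent of its transmit coins and of whether it is jammed.

**Lemma 1.** *Against either adversary, at all times,*
$$\theta g_i+\lambda_i\le2+2h_i. \tag{4}$$
*Against a non-reactive adversary, moreover, $\mathbb P(h_i>x)\le e^{-x/4}$ for all $x\ge0$.*

*Proof.* Let $u(r)=r$ for $r\le1$ and $u(r)=1+\ln r$ for $r\ge1$. This function is concave and $ru'(r)=m$. Hence
$$u(2r)\le u(r)+m,\qquad u((1-\theta)r)\le u(r)-\theta m.$$
Give the packet the potential $U=u(r)+1/a$ while it is present, and $U=0$ afterwards. It starts at $2$ and changes as follows.

- In an unsampled slot, $U$ does not increase.
- In a sampled silent slot, $U$ increases by at most $m$.
- In a sampled busy slot, $U$ decreases by at least $\theta m$. If the packet leaves, this holds because $U\ge m$. Otherwise the floor adds at most $(a+1)^{-2}$ to $u$, which is offset by the decrease of $1/a$.
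- A switch at age $a$ lowers $U$ by a further amount of at least $3\ln(a+1)-1\ge\ln(a+1)$.

Since $U\ge0$, we get $\theta(g_i-h_i)+\lambda_i\le2+h_i$, which implies (4).

Now let the adversary be non-reactive. Consider the process equal to $e^{h_i/4}$ until the packet leaves, and to $0$ afterwards. In a given slot, condition on the past, the adversary's decision, and the other packets' transmit coins.

If the slot is jammed or another packet transmits, the process does not change. Otherwise the packet leaves with probability $\rho_am/2$, and if it does not leave the slot is silent. The process is then multiplied on average by
$$\Big(1-\frac{\rho_am}{2}\Big)\Big(1+\rho_a(e^{m/4}-1)\Big)\le\Big(1-\frac{\rho_am}{2}\Big)\Big(1+\frac{\rho_am}{2}\Big)\le1 .$$
So it is a supermartingale. Since $h_i$ does not change in the slot of departure, Fact 1 gives the tail bound. ∎

**Lemma 2.** *For every $x\ge0$, with probability at least $1-4e^{-x}$,*
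$$S+Y+\Lambda\le K(N^*+x).$$
*In particular $\mathbb E[S+Y+\Lambda]\le KN^*$.*

*Proof.* In slot $t$, let $C_t$ be the sum of $\rho_am$ over the packets present. Let $G_t$ be the sum of the weights of the packets that sample the slot. Given the past, $G_t$ has mean $C_t$ and the number of transmitters has mean $C_t/2$.

Call a slot *open* if the adversary is reactive or does not jam it. This is determined before the packets act. Let $z_t$ indicate that slot $t$ is open and has no transmitter, and let $s_t$ indicate that it is open and has exactly one. Every silent slot has $z_t=1$. A slot with $s_t=1$ is a success or, in the reactive case only, a jammed slot. Hence $\sum_ts_t\le N^*$.

All sums and counts below are taken up to an arbitrary finite time. Summing (4) over packets gives
$$\theta\sum G_t+\Lambda\le2N+2\sum z_tG_t. \tag{5}$$
By (3), with probability at least $1-3e^{-x}$, at all times,
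$$S\le\sum C_t+x,\qquad \sum C_t\le2\sum G_t+2x,\qquad \sum z_tG_t\le2\sum z_tC_t+x. \tag{6}$$
For the last inequality, we reveal $z_t$ before the sampling coins of slot $t$.

It remains to bound $\sum z_tC_t$. Put $\gamma=\theta/16\le1/16$. In an open slot, let $P_0$ and $P_1$ be the conditional probabilities of no transmitter and of exactly one. Then $P_0\le e^{-C_t/2}$ and $P_1\ge P_0C_t/2$, and conditionally on the past
$$\mathbb E\,e^{\gamma z_tC_t-s_t}=1+P_0(e^{\gamma C_t}-1)-P_1(1-e^{-1}).$$
If $\gamma C_t\le1$, the right side is at most $1+2\gamma C_tP_0-C_tP_0/4\le1$. If $\gamma C_t>1$, it is at most
$$1+e^{-C_t/4}\le1+e^{-1/(4\gamma)}\le1+\gamma\le e^{\gamma^2C_t}.$$
In a slot that is not open, $z_t=s_t=0$. Therefore $\exp\sum(\gamma z_tC_t-s_t-\gamma^2C_t)$ is a supermartingale. With probability at least $1-e^{-x}$, at all times,
$$\sum z_tC_t\le\frac{N^*+x}{\gamma}+\gamma\sum C_t. \tag{7}$$
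Substituting (6) and (7) into (5), and using $4\gamma=\theta/4$, we obtain
$$\frac{\theta}{4}\sum C_t+\Lambda\le2N+3x+\frac{64(N^*+x)}{\theta}.$$
This bounds $\Lambda$ and, by (6), also $S$. Finally, $Y\le N+\Lambda/\ln2$. Integrating the tail gives the bound on the mean. ∎

The next lemma says that the sparse test rarely overlooks an idle channel. For a given cycle, let $\mathcal B_a$ be the event that it lasts more than $a$ slots and that more than $\delta a$ of its first $a$ slots are silent.

**Lemma 3.** *Conditionally on any history up to the start of the cycle,*
$$\mathbb P(\mathcal B_a)\le K(a+1)^{-(3c+4)}.$$

*Proof.* Let $r_j$ be the statistic after step 2 at age $j$, with $r_0=1$. By induction, $r_j\ge(j+1)^{-2}$. Let $\sigma_j$ indicate that the slot at age $j$ is silent.

Given the past and $\sigma_j$, the sampling coin still has bias $\rho_j$. So $r_{j-1}/r_j$ has conditional mean $1-\rho_j/2$ if $\sigma_j=1$, and at most $1+2\theta\rho_j$ if $\sigma_j=0$.

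Put $j_0=\lfloor\delta a/2\rfloor$. For $j_0\le j\le a$, define
$$M_j=\frac1{r_j}\exp\Big(\sum_{j_0<l\le j}\rho_l\big(\tfrac12\sigma_l-2\theta\big)\Big)$$
if the cycle lasts more than $j$ slots, and $M_j=0$ otherwise. This is a supermartingale, and $M_{j_0}\le(a+1)^2$.

The sequence $\rho_l$ is non-increasing and $l\rho_l$ is non-decreasing. Hence $\rho_a\le\rho_l\le2\rho_a/\delta$ for $j_0<l\le a$. On $\mathcal B_a$, more than $\delta a/2$ of these ages are silent, so the exponent in $M_a$ is at least
$$a\rho_a\Big(\frac\delta4-\frac{4\theta}{\delta}\Big)=\frac{\delta a\rho_a}{8}.$$
Also $r_a<(a+1)^3$ on $\mathcal B_a$, since no switch occurred. By Markov's inequality,
$$\mathbb P(\mathcal B_a)\le(a+1)^5e^{-\delta a\rho_a/8}.$$
If $\rho_a<1$, the right side equals $(a+1)^{-(3c+4)}$, because $\delta\kappa/8=3c+9$. The finitely many ages with $\rho_a=1$ are absorbed into $K$. ∎

**Lemma 4.** *We have $\mathbb EA\le(1+\varepsilon/3)J+KN^*$. With probability at least $1-Kn^{-c}$,*
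$$A\le(1+\varepsilon/3)J+K(N^*+\sqrt n).$$

*Proof.* By Lemma 2, there are almost surely finitely many cycles and finitely many busy slots. An infinite cycle would satisfy $\mathcal B_a$ for all large $a$, which has probability zero by Lemma 3. So $A$ is almost surely finite.

The *body* of a cycle of length $L$ consists of its first $L-1$ slots. Call the cycle *bad* if more than a fraction $\delta$ of its body is silent. Put $\xi=L-1$ for a bad cycle and $\xi=0$ otherwise. For $a\ge1$ we have $\{\xi=a\}\subseteq\mathcal B_a$. By Lemma 3, conditionally on the history at the start of the cycle,
$$\mathbb E\,\xi\le K,\qquad \mathbb P(\xi>w)\le Kw^{-(3c+3)}\quad(w\ge1). \tag{8}$$

Let $D$ be the size of the union of the bodies of the bad cycles. By Fact 2, the union of all other bodies contains at most $2\delta A$ silent slots. Every active slot is busy, or is the last slot of a cycle, or is a silent slot in some body. Thus $A\le J+S+Y+D+2\delta A$. Since $2\delta=\varepsilon/4$, this gives
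$$A\le(1+\varepsilon/3)(J+S+Y+D). \tag{9}$$
By (8), $\mathbb ED\le K\,\mathbb EY$. The bound on $\mathbb EA$ now follows from Lemma 2.

For the tail, put $w=\lceil n^{1/3}\rceil$ and $x=c\ln n$. By (8) and Lemma 2, the probability that some cycle has $\xi>w$ is at most
$$K\,\mathbb E[Y]\,w^{-(3c+3)}\le Kn^{-c}.$$

To handle the remaining cycles, split time into blocks of $w$ slots, and let $\mathcal F_j$ be the history before block $j$. Let $Y_j$ be the number of cycles that start in block $j$, and put $Y_j'=\min\{Y_j,w\}$. Let $D_j$ be the size of the union of the bodies of those among them that have $1\le\xi\le w$. Then $D_j\le2w$, and both $D_j$ and $Y'_j$ are $\mathcal F_{j+2}$-measurable.

If $Y_j>w$, then $D_j\le2Y_j'$. Otherwise $D_j$ is at most the sum of $\xi$ over the first $Y_j'$ cycles of the block. Hence, by (8),
$$\mathbb E[D_j\mid\mathcal F_j]\le K\,\mathbb E[Y'_j\mid\mathcal F_j].$$
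Apply the first inequality in (3) to $D_j/(2w)$ and the second to $Y'_j/w$, separately along even and odd $j$. With probability at least $1-4e^{-x}$,
$$\sum_jD_j\le K(Y+wx).$$
If no cycle has $\xi>w$, then $D\le\sum_jD_j$. Since $wx\le K\sqrt n$, the claim follows from (9) and Lemma 2. ∎

### Achievability of Theorem 2

Here $N^*=N$. Part 1 follows from Lemma 4, using $K\sqrt n\le\varepsilon n/2+K^2/(2\varepsilon)$ and $N\ge1$.

For part 2, the transmit coin has bias $\rho_am/2$, so the expected number of transmissions of packet $i$ is $\mathbb Eg_i/2$. By Lemma 1 this is at most $(1+\mathbb Eh_i)/\theta\le5/\theta$.

For part 3, note that a packet of age $a$ accesses the slot with conditional probability at most $3\rho_a/2$. Over a cycle of length $L$, these probabilities sum to at most
$$\tfrac32\kappa\ln(L+1)(1+\ln L)\le3\kappa\ln^2(L+1). \tag{10}$$
Every cycle of the packet but the last ends in a switch, and the last has length at most $A$. Over the packet's whole stay, the sum is therefore at most
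$$3\kappa\big(\lambda_i^2+\ln^2(A+1)\big). \tag{11}$$
By Lemma 1, $\mathbb E\lambda_i^2$ is bounded by an absolute constant. The function $\ln^2$ is concave on $[e,\infty)$, so $\mathbb E\ln^2(A+1)\le\ln^2(Kn+e)$. Hence
$$e(n)\le3\kappa(1+o(1))\ln^2n .$$
This proves the bound in expectation. Taking $c=1$ gives the upper bound in (2).

By Lemma 1 and a union bound, with probability at least $1-n^{-c}$ every packet has $\lambda_i\le2+8(c+1)\ln n$. By (3) and a union bound, with probability at least $1-n^{-c}$ no packet makes more accesses than twice (11) plus $(c+1)\ln n$. By part 1, $A\le Kn$ with probability at least $1-Kn^{-c}$. For large $n$, these three bounds together give part 3. ∎

### Converse of Theorem 2

Fix a protocol with slack $\varepsilon$, and let $K$ now be its constant in Definition 1. Let $\Sigma$ be the set of slots accessed by a packet that arrives in slot $1$ when all slots are jammed. Such a packet hears only noise, so $\Sigma$ is a function of its own coins.

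For a large integer $w$, put
$$d=\lceil2+2\varepsilon\rceil,\qquad v=\Big\lceil\frac{2\varepsilon w}{1+\varepsilon}\Big\rceil,\qquad k=\Big\lfloor\frac{\ln w}{8\ln(2d)}\Big\rfloor,$$
and let $W=\{w+1,\ldots,w+dv\}$. We claim that for all large $w$,
$$\mathbb P\big(|\Sigma\cap W|\le k\big)<w^{-1/8}. \tag{12}$$

Suppose that (12) fails. Choose $\Gamma\subset W$ uniformly among the sets of size $v$. For large $w$ we have $k\le v/2$. So $\Gamma$ contains any fixed set of $j\le k$ slots of $W$ with probability
$$\prod_{l=0}^{j-1}\frac{v-l}{dv-l}\ge(2d)^{-k}\ge w^{-1/8}.$$
By averaging, there is a fixed set $\Gamma$ of size $v$ with
$$\mathbb P(\Sigma\cap W\subseteq\Gamma)\ge w^{-1/4}.$$

Consider the adversary that injects $N'=\lceil\sqrt w\rceil$ packets in slot $1$ and jams $\{1,\ldots,w\}\cup\Gamma$. It jams $J'=w+v$ slots.

Suppose the coins of some packet give $\Sigma\cap W\subseteq\Gamma$. By induction over slots, this packet acts exactly as under total jamming up to slot $w+dv$, because each of its accesses falls in a jammed slot. In particular it does not leave.

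The packets have independent coins. So with probability at least $1-\exp(-w^{1/4})$ such a packet exists, and then
$$A-(1+\varepsilon)J'\ge(d-1-\varepsilon)v-\varepsilon w\ge\varepsilon w>KN'$$
for large $w$. This contradicts Definition 1 and proves (12).

For large $w$ we also have $dv\le6\varepsilon w+3+2\varepsilon\le7\varepsilon w$. Start at $w=\lceil\sqrt J\rceil$ and place windows of the form $W$ one after another. The first $J$ slots contain
$$\frac{\ln J}{2\ln(1+7\varepsilon)}-O(1)$$
such windows. By (12) and a union bound, with probability $1-O(J^{-1/16}\ln J)$ each of them contains at least $\ln J/(16\ln(2d))$ accesses. Since $2d\le6+4\varepsilon$, this proves (1).

For $\varepsilon\le1$, the denominator in (1) is at most $33\cdot7\varepsilon\ln10<540\,\varepsilon$. Taking $N=1$ gives the lower bound in (2). ∎

### Proof of Theorem 3

The bounds on $A$ are Lemma 4 with $N^*=n$.

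No cycle is longer than $A$, and at most $N$ cycles end in a departure. By (10), the conditional access probabilities of all packets therefore sum to at most
$$3\kappa\big(\Lambda\ln(A+1)+N\ln^2(A+1)\big).$$
By Lemmas 2 and 4, both $\Lambda$ and $A$ are at most $Kn$ with probability at least $1-Kn^{-c}$. Given the past, different packets access a slot independently, so (3) applies with $x=c\ln n$. The total number of accesses is thus at most $K(N\ln^2n+J\ln n)$ with probability at least $1-Kn^{-c}$.

Finally, consider a protocol with non-adaptive sampling and $e(n)=o(n)$, and inject a single packet in slot $1$. If the first $T$ slots are jammed, the packet follows its schedule throughout them. Hence its schedule has on average at most $e(T+1)$ accesses in these slots.

Put $J=\lceil2e(T+1)+\sqrt T\rceil$, so that $J\to\infty$ and $J=o(T)$. Let a reactive adversary jam the packet's first $J$ transmissions. The schedule has the same law as before. By Markov's inequality, with probability at least $1/2$ it has at most $J$ accesses in the first $T$ slots. In that case all transmissions in these slots are jammed, and $A\ge T$. For large $T$ this exceeds $C(1+J)=Cn$. ∎

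## References

[1] M. A. Bender, J. T. Fineman, S. Gilbert, J. Kuszmaul, and M. Young, "Fully energy-efficient randomized backoff: Slow feedback loops yield fast contention resolution," in *Proc. ACM PODC*, 2024.

[2] A. Tchamkerten, V. Chandar, and G. Caire, "Energy and sampling constrained asynchronous communication," arXiv preprint, Feb. 2013; *IEEE Trans. Inf. Theory*, vol. 60, 2014.

[3] V. Chandar and A. Tchamkerten, "Sampling constrained asynchronous communication: How to sleep efficiently," *IEEE Trans. Inf. Theory*, vol. 64, 2018.

[4] M. A. Bender, M. Farach-Colton, S. He, B. C. Kuszmaul, and C. E. Leiserson, "Adversarial contention resolution for simple channels," in *Proc. ACM SPAA*, 2005.

[5] M. A. Bender, J. T. Fineman, S. Gilbert, and M. Young, "Scaling exponential backoff: Constant throughput, polylogarithmic channel-access attempts, and robustness," *J. ACM*, vol. 66, 2019.

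[6] M. A. Bender, T. Kopelowitz, S. Pettie, and M. Young, "Contention resolution with constant throughput and log-logstar channel accesses," *SIAM J. Comput.*, vol. 47, 2018.

[7] M. A. Bender, T. Kopelowitz, W. Kuszmaul, and S. Pettie, "Contention resolution without collision detection," in *Proc. ACM STOC*, 2020.

[8] Y.-J. Chang, T. Kopelowitz, S. Pettie, R. Wang, and W. Zhan, "Exponential separations in the energy complexity of leader election," in *Proc. ACM STOC*, 2017.

[9] B. Awerbuch, A. Richa, and C. Scheideler, "A jamming-resistant MAC protocol for single-hop wireless networks," in *Proc. ACM PODC*, 2008.

[10] Y.-J. Chang, W. Jin, and S. Pettie, "Simple contention resolution via multiplicative weight updates," in *Proc. SOSA*, 2019.

[11] E. S. Page, "Continuous inspection schemes," *Biometrika*, vol. 41, 1954.
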